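# The limiting spectrum of random k-circulant matrices for every shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic spectral distribution of the $n\times n$ random $k$-circulant matrix for an arbitrary shift $k=k(n)$. The result holds under Lindeberg's condition, and we show that this condition is necessary for every nondegenerate sequence of shifts. For i.i.d. entries of finite variance, the convergence is almost sure and simultaneous in all $k$. We also characterize when a limit exists and list all possible limits. This answers the questions of Bose, Mitra and Sen on limiting spectral distributions.

## 1. Introduction

Let $a_0,\dots,a_{n-1}$ be independent real random variables with mean $0$ and variance $1$. Their laws may depend on $n$. The $k$-circulant matrix is
$$A_{k,n}=(a_{j-ki})_{i,j\in\mathbb Z_n},$$
and $\mu_{k,n}$ denotes the empirical eigenvalue distribution of $n^{-1/2}A_{k,n}$. Throughout, $n\to\infty$ along an arbitrary infinite set and $k=k(n)$. We metrize weak convergence by
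$$\operatorname{dist}(\mu,\nu)=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big|:\ |f|\le1,\ \operatorname{Lip}f\le1\Big\}.$$

Let $Z,Z_1,Z_2,\dots$ be i.i.d. standard complex Gaussians. Thus $|Z|^2$ is exponential with mean one and $\mathbb E\log|Z|=-\gamma/2$, where $\gamma$ is Euler's constant. Put $R_d=|Z_1\cdots Z_d|^{1/d}$. Identifying the signs $\pm$ with $\pm1$, define the following laws.

- $\rho_{d,+}$ is the law of $R_d$ times an independent uniform point of the unit circle.
- $\rho_{d,-}$ is the law of $R_d$ times an independent uniform $2d$-th root of unity.
- $\rho_\infty$ is the uniform law on the circle $|z|=e^{-\gamma/2}$.

### 1.1 Previous results

Bose, Mitra and Sen [6] proved convergence in probability in two situations.

1. Suppose $\sup_n n^{-1}\sum_l\mathbb E|a_l|^{2+\delta}<\infty$ and $k^g\equiv s\pmod n$, with $g$ and $s=\pm1$ fixed. If $g>1$, suppose also that $k\ge2$ and $k^g=o(n^{p_1})$, where $p_1$ is the least prime factor of $g$. Then $\mu_{k,n}\to\rho_{g,s}$.
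2. Suppose the entries are Gaussian, $\gcd(k,n)=1$ and $2\le k=n^{o(1)}$. Then $\mu_{k,n}\to\rho_\infty$.

They posed the problem of general $(k,n)$ and asked whether mixtures of such laws can arise.

The cases $k=\pm1$ go back to Bose and Mitra [5]. For $k=1$, Meckes [11] proved convergence in probability under Lindeberg's condition. He proved almost sure convergence for entries that are bounded or satisfy a transportation inequality. Dependent and heavy-tailed inputs have been treated for special shifts [3,4]; see also the monograph [7]. To my knowledge, 1 and 2 have remained the best results on the range of admissible shifts.

Logarithmic averages related to those below occur in work of Michelen and Yakir on Mahler measure [12], and of Beker on determinants of sparse circulants [2]. Beker also reports a determinant result of Eberhard and Ó Catháin for sign circulants.

### 1.2 New results

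Let $m$ be the largest divisor of $n$ coprime to $k$, and let $H\subset\mathbb Z_n$ be the subgroup of order $m$. Multiplication by $k$ permutes $H$ and is nilpotent on $\mathbb Z_n/H$.

For $t\in H$, let $d(t)$ be the least $d\ge1$ with $k^dt\in\{t,-t\}$. Put $s(t)=+1$ if $k^{d(t)}t=t$, and $s(t)=-1$ otherwise. We call $(d(t),s(t))$ the *type* of $t$. Define the deterministic measure
$$\nu_{k,n}=\Big(1-\frac mn\Big)\delta_0+\frac1n\sum_{t\in H}\rho_{d(t),s(t)}.$$
Lindeberg's condition is
$$\frac1n\sum_l\mathbb E\big[a_l^2\,\mathbf 1\{|a_l|>\varepsilon\sqrt n\}\big]\to0\quad\text{for every }\varepsilon>0.\tag{Lin}$$

**Theorem 1 (universality).** Let $k=k(n)$ be arbitrary.

(a) If (Lin) holds, then $\operatorname{dist}(\mu_{k,n},\nu_{k,n})\to0$ in probability.

(b) Conversely, if $\liminf m/n>0$ and $\operatorname{dist}(\mu_{k,n},\nu_{k,n})\to0$ in probability, then (Lin) holds.

Some restriction is needed in (b): if $m/n\to0$, both measures tend to $\delta_0$ whatever the entries.

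**Theorem 2 (all shifts at once).** If $a_0,a_1,\dots$ is one i.i.d. sequence with mean $0$ and variance $1$, then almost surely
$$\max_{0\le k<n}\operatorname{dist}(\mu_{k,n},\nu_{k,n})\to0.$$

To describe the limits, take integers $M,h\ge1$, a residue $\kappa\in\mathbb Z_M$ and a sign $\sigma$. For $x\in\mathbb Z_M$, put $\lambda_x=\rho_{hj,\sigma^j}$ if $x$ has least period $j$ under multiplication by $\sigma\kappa^h$. Put $\lambda_x=\delta_0$ if $x$ is not periodic. Set
$$\lambda(M,\kappa,h,\sigma)=\frac1M\sum_{x\in\mathbb Z_M}\lambda_x.$$

**Theorem 3 (classification).** Assume (Lin).

(a) $\mu_{k,n}$ converges weakly in probability if and only if $m/n$ converges and $\gcd(n,k^d-s)/n$ converges for every $d\ge1$ and $s=\pm1$.

(b) The laws that occur as limits, over all sequences $(k,n)$, are exactly
$$(1-\theta)\delta_0+\theta\rho_\infty,\qquad\theta\in\{0,1,\tfrac12,\tfrac13,\dots\},$$
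and the finite mixtures $\lambda(M,\kappa,h,\sigma)$.

In particular, $\rho_\infty$ never mixes with any $\rho_{d,s}$, and infinite mixtures never occur. The theorems of [6] take the following sharp form.

**Corollary 4.** Assume (Lin). All limits below are in probability.

(a) If $\gcd(k,n)=1$, then $\mu_{k,n}\to\rho_\infty$ if and only if the multiplicative order of $k$ modulo $n$ tends to infinity.

(b) Let $k^g\equiv s\pmod n$, with $g$ and $s=\pm1$ fixed. Then $\mu_{k,n}\to\rho_{g,s}$ if and only if $\gcd(n,k^{g/p}-\sigma)=o(n)$ for every prime $p\mid g$ and every sign $\sigma$ with $\sigma^p=s$.

(c) If $4\mid n$ and $k=n/2\pm1$, then $\mu_{k,n}\to\frac12\rho_{1,\pm}+\frac12\rho_{2,+}$.

Part (a) covers $2\le k=n^{o(1)}$ without the Gaussian assumption, since the order $L$ satisfies $k^L>n$. It also covers coprime pairs with $n=k^g\pm r$ and $r\ge2$ fixed, since then $n\mid(\mp r)^L-1$. Such pairs were only simulated in [6]. Part (c) gives a simple answer to the mixture question.

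The main difficulty is that one small Fourier coefficient of the input can collapse almost the whole spectrum to the origin. Under (Lin), the entire input may vanish with a probability that tends to zero arbitrarily slowly, so a direct union bound is unavailable. Proposition 7 overcomes this.

### 1.3 Tools

The letters $c,C$ denote positive constants independent of $n,k,t$. For a random variable $Y$, write $\tilde Y=Y-Y'$, where $Y'$ is an independent copy. Besides standard limit theorems, we use three inequalities.

**Esseen [9].** For a random vector $X\in\mathbb R^j$, $j\le2$,
$$\sup_z\mathbb P(|X-z|\le\varepsilon)\le C\varepsilon^j\int_{|u|\le1/\varepsilon}|\mathbb Ee^{i\langle u,X\rangle}|\,du.$$

**Kesten [10].** Put $Q(X,\varepsilon)=\sup_z\mathbb P(z\le X\le z+\varepsilon)$. If $X_1,\dots,X_N$ are i.i.d. real variables with $Q(X_1,\varepsilon)\le1/2$, then
$$Q(X_1+\dots+X_N,\varepsilon)\le CN^{-1/2}Q(X_1,\varepsilon).$$

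**Talagrand [13].** If $X$ has independent coordinates in $[-M,M]$ and $\Phi$ is convex and $\ell$-Lipschitz, then
$$\mathbb P(|\Phi(X)-\mathbb E\Phi(X)|>v)\le C\exp\big(-cv^2/(M\ell)^2\big).$$

The constants in these three inequalities are absolute.

## 2. A deterministic criterion

Put $\omega=e^{2\pi i/n}$ and
$$x_l=a_l/\sqrt n,\qquad \xi_t=\sum_lx_l\omega^{tl},\qquad \Xi_t^d=(\xi_t,\xi_{kt},\dots,\xi_{k^{d-1}t}).$$
Then $\xi_{-t}=\overline{\xi_t}$, and Parseval's identity reads $\sum_t|\xi_t|^2=\sum_la_l^2$.

The vectors $e_t=(\omega^{tj})_j$ satisfy $n^{-1/2}A_{k,n}e_t=\xi_te_{kt}$. This gives Zhou's formula for the characteristic polynomial (see [6]):
$$X^{n-m}\prod_O\Big(X^{|O|}-\prod_{t\in O}\xi_t\Big),$$
where $O$ runs over the cycles of multiplication by $k$ on $H$.

For $z\in\mathbb C^d$, let $\pi_{d,+}(z)$ be the uniform measure on the roots of $X^d=z_1\cdots z_d$. Let $\pi_{d,-}(z)$ be the uniform measure on the roots of $X^{2d}=|z_1\cdots z_d|^2$. Both depend continuously on $z$, and
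$$\mathbb E\,\pi_{d,s}(Z_1,\dots,Z_d)=\rho_{d,s}.\tag{1}$$
The cycle of a point $t$ of type $(d,-)$ consists of the $2d$ points $\pm k^jt$, $0\le j<d$. Hence
$$\mu_{k,n}=\Big(1-\frac mn\Big)\delta_0+\frac1n\sum_{t\in H}\pi_t,\qquad \pi_t:=\pi_{d(t),s(t)}\big(\Xi_t^{d(t)}\big).\tag{2}$$

If $\pi$ is uniform on $\ell$ equally spaced points of the circle $|z|=R$, then
$$\operatorname{dist}(\pi,\rho_\infty)\le C\big(|\log R+\gamma/2|+1/\ell\big).\tag{3}$$
Since $\log|Z|$ has finite variance, (1) and (3) give
$$\operatorname{dist}(\rho_{d,s},\rho_\infty)\le Cd^{-1/2}.\tag{4}$$
Also $\mathbb ER_d^2\le1$ by the AM–GM inequality. So the measures $\nu_{k,n}$ have second moment at most $1$ and form a tight family.

Let
$$T_d=\{t\in H:2t\ne0,\ d(t)\ge d\},$$
and let $T_{d,s}$ consist of its elements of type $(d,s)$. For $T\subset T_d$ and $F:\mathbb C^d\to\mathbb R$, put
$$\Delta(F,T)=\frac1n\sum_{t\in T}\big(F(\Xi_t^d)-\mathbb EF(Z_1,\dots,Z_d)\big).$$
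Fix countable sets $\mathcal F_d\subset C_c^\infty(\mathbb C^d)$ that are uniformly dense in $C_0(\mathbb C^d)$.

**Lemma 5.** Consider a deterministic sequence of inputs and shifts with the following properties.

**(G)** $\Delta(F,T)\to0$ for every $d$, every $F\in\mathcal F_d$ and each $T\in\{T_d,T_{d,+},T_{d,-}\}$.

**(I)** There are sets $B\subset\mathbb Z_n$ with $|B|=o(n)$, such that membership in $B$ depends only on additive order, and
$$\frac1n\sum_{t\notin B}\log^2|\xi_t|=O(1).$$

Then $\operatorname{dist}(\mu_{k,n},\nu_{k,n})\to0$.

*Proof.* The two measures compared by $\Delta(\cdot,T)$ have equal mass, and the Gaussian ones are tight. So (G) extends to all bounded continuous $F$.

By tightness of the $\nu_{k,n}$, it suffices to show that $\int f\,d(\mu_{k,n}-\nu_{k,n})\to0$ for each $f$ with $|f|\le1$ and $\operatorname{Lip}f\le1$. Fix $D$. For each type $(d,s)$ with $d<D$, apply (G) to $F(z)=\int f\,d\pi_{d,s}(z)$. By (1) and (2), these types contribute $o(1)$. The points of $B$ and the points with $2t=0$ also contribute $o(1)$.

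There remains $T=T_D\setminus B$. This is a union of cycles, because multiplication by $k$ preserves type and additive order on $H$. Put
$$y_t=\frac\gamma2+\frac1D\sum_{j=0}^{D-1}\log|\xi_{k^jt}|.$$
If $\pi_t$ lies on the circle of radius $R(t)$, then $\log R(t)+\gamma/2$ is the average of $y$ over the cycle of $t$. Thus, for every $M>0$,
$$\frac1n\sum_{t\in T}\Big|\log R(t)+\frac\gamma2\Big|\le\frac1n\sum_{t\in T}|y_t|\le\frac1n\sum_{t\in T_D}\min(|y_t|,M)+\frac1{Mn}\sum_{t\in T}y_t^2.$$
The last term is $O(1/M)$ by (I). The quantity $\min(|y_t|,M)$ is a bounded continuous function of $\Xi_t^D$, with value $M$ when a coordinate vanishes. By (G), the first term on the right therefore has upper limit at most
$$\mathbb E|\log R_D+\gamma/2|\le CD^{-1/2}.$$
Letting $M\to\infty$ and using (3) and (4), we obtain
$$\limsup\Big|\int f\,d(\mu_{k,n}-\nu_{k,n})\Big|\le CD^{-1/2}.$$
Now let $D\to\infty$. ∎

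## 3. Proof of Theorem 1(a)

Assume (Lin). Condition (G) follows from a second moment argument, as in [5,11].

**Lemma 6.** For bounded continuous $F:\mathbb C^d\to\mathbb R$,
$$\sup_k\ \sup_{T\subset T_d}\mathbb E\,\Delta(F,T)^2\to0.$$

*Proof.* Call $(t_1,\dots,t_r)$ admissible if its entries are distinct and $t_i+t_j\ne0$ for all $i,j$. We have
$$\mathbb E\,\xi_t\overline{\xi_{t'}}=\mathbf 1\{t=t'\},\qquad \mathbb E\,\xi_t\xi_{t'}=\mathbf 1\{t+t'=0\}.$$
So for an admissible tuple, $(\xi_{t_1},\dots,\xi_{t_r})$ has the covariance of $(Z_1,\dots,Z_r)$. By Lindeberg's theorem it converges in law to this vector along every sequence of admissible tuples, and hence uniformly over them.

For $t\in T_d$, the tuple $(t,kt,\dots,k^{d-1}t)$ is admissible. Its concatenation with the tuple of $t'\in T_d$ is admissible unless $k^it'=\pm k^jt$ for some $0\le i,j<d$. For each $t$, this excludes at most $2d^2$ values of $t'$. Expanding the square proves the lemma. ∎

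We next record a standard small ball bound. For real $Y$,
$$|\mathbb Ee^{iuY}|\le\exp\big(-\tfrac12\mathbb E(1-\cos u\tilde Y)\big).\tag{5}$$
Let $Y_l$ be independent real variables, and put $\tau_l=\mathbb E[\tilde Y_l^2\mathbf 1\{|\tilde Y_l|\le\varepsilon\}]$. Then, for every $t$,
$$\sup_z\mathbb P\Big(\Big|\sum_lY_l\omega^{tl}-z\Big|\le\varepsilon\Big)\le C\varepsilon\Big(\sum_l\tau_l\Big)^{-1/2}.\tag{6}$$
Indeed, one of $\sum_l\tau_l(\operatorname{Re}\omega^{tl})^2$ and $\sum_l\tau_l(\operatorname{Im}\omega^{tl})^2$ is at least $\frac12\sum_l\tau_l$. By (5), the corresponding real or imaginary part of the sum has characteristic function bounded by $\exp(-cu^2\sum_l\tau_l)$ on $|u|\le1/\varepsilon$. Esseen's inequality gives (6).

**Proposition 7.** There are numbers $K=K_n\to\infty$ and, on a suitable probability space, events $G=G_n$ with $\mathbb P(G)\to1$, for which the following holds. For large $n$ and every $t\in\mathbb Z_n$ of additive order $q\ge n^{1/3}$,
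$$\mathbb P(G,\ |\xi_t|\le\varepsilon)\le C(\sqrt\varepsilon+1/q)\qquad(0<\varepsilon\le1),\tag{7}$$
$$\mathbb P(G,\ |\xi_t|\le n^{-5})\le\frac C{q\sqrt K}.\tag{8}$$

The factor $K^{-1/2}$ in (8) is what will permit a union bound over the elements of order $q$.

*Proof.* **Step 1: choosing a scale.** The variables $\tilde x_l$ have variance $2/n$ and inherit Lindeberg's condition. Choose $\delta=\delta_n\to0$, $\delta>0$, with
$$\sum_l\mathbb E[\tilde x_l^2\mathbf 1\{|\tilde x_l|>\delta\}]\to0.$$
Put $K=\min(\delta^{-1},n^{1/3})$ and $p=K/n$. Choose quantiles $r_l\ge0$ with
$$\mathbb P(|\tilde x_l|>r_l)\le4p\le\mathbb P(|\tilde x_l|\ge r_l).$$
Then
$$\sum_l\mathbb E[\tilde x_l^2\mathbf 1\{|\tilde x_l|>r_l\}]\le4K\delta^2+o(1)=o(1).$$
Let $r$ be a median of the numbers $r_l$. The indices with $r_l\le r$ carry total variance at least $1$. Hence, for large $n$,
$$\sum_l\mathbb E[\tilde x_l^2\mathbf 1\{|\tilde x_l|\le r\}]\ge\tfrac12.$$
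It follows that $r\ge(2n)^{-1/2}$ and, by (6),
$$\mathbb P(|\xi_t|\le\varepsilon)\le C\varepsilon\qquad(\varepsilon\ge r).\tag{9}$$

**Step 2: extracting rare jumps.** We use a Bernoulli decomposition, a classical device in anticoncentration (see [1]).

Suppose $r_l\ge r$, and let $m_l$ be a median of $x_l$. Then $\mathbb P(|x_l-m_l|\ge r/2)\ge2p$, so one of the two tails has mass at least $p$. Say it is the upper tail; the other case is symmetric. We can write the law of $x_l$ as $(1-p)P_0+pP_1$, where the probability measure $P_1$ is supported on $[m_l+r/2,\infty)$ and $P_0$ gives mass at least $1/2$ to $(-\infty,m_l]$. Take independent $y_l\sim P_0$ and $y_l'\sim P_1$, and put $\beta_l=y_l'-y_l$. Then $\mathbb P(|\beta_l|\ge r/2)\ge1/2$.

For the remaining indices, let $y_l$ have the law of $x_l$ and put $\beta_l=0$. We may thus realize the input as
$$x_l=y_l+\eta_l\beta_l,$$
where the pairs $(y_l,\beta_l)$ are independent, and the $\eta_l$ are i.i.d. Bernoulli$(p)$ and independent of these pairs. Define
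$$S=\{l:|\beta_l|\ge r/2\},\qquad J=\{l\in S:\eta_l=1\},\qquad N=|J|,$$
$$G=\{|S|\ge n/8,\ K/16\le N\le2K\}.$$
We have $\mathbb E|S|\ge n/4$, and given $S$ the variable $N$ is binomial with parameters $|S|$ and $p$. Chebyshev's inequality gives $\mathbb P(G)\to1$.

Condition on all pairs $(y_l,\beta_l)$, on $(\eta_l)_{l\notin S}$ and on $N$, and suppose that $G$ holds. Then $J$ is a uniform $N$-subset of $S$, and
$$\xi_t=z_0+\sum_{l\in J}v_l,\qquad v_l=\beta_l\omega^{tl},$$
with $z_0$ fixed. Sample $N$ indices independently and uniformly from $S$, and let $V_1,\dots,V_N$ be the corresponding values $v_l$. Since $N^2/|S|=o(1)$, the indices are distinct with probability at least $1/2$. Therefore the conditional probability that $|\xi_t|\le\varepsilon$ is at most
$$2\sup_z\mathbb P(|V_1+\dots+V_N-z|\le\varepsilon).\tag{10}$$

**Step 3: one jump.** We claim that
$$\sup_z\mathbb P(|V_1-z|\le\varepsilon)\le C(\varepsilon/r+1/q).\tag{11}$$
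(Compare [2, Lemma 3.1].) We may assume $\varepsilon\le r/8$. A disc of radius $\varepsilon$ that contains a point of modulus at least $r/2$ subtends an angle $O(\varepsilon/r)$ at the origin. Since $\beta_l$ is real, $v_l$ can lie in this disc only if $\omega^{tl}$ lies in one of two arcs of length $O(\varepsilon/r)$. As $l$ varies, $\omega^{tl}$ takes each $q$-th root of unity $n/q$ times. Since $|S|\ge n/8$, (11) follows.

If $\sqrt\varepsilon\ge r$, then (7) follows from (9) at scale $\sqrt\varepsilon$. Otherwise $\varepsilon/r\le\sqrt\varepsilon$, and (7) follows from (10) and (11) by conditioning on $V_2,\dots,V_N$.

**Step 4: all jumps.** There is a unit complex number $u$ such that
$$|\operatorname{Re}(u(v_l-v_{l'}))|\ge n^{-2}|v_l-v_{l'}|\qquad\text{for all }l,l'\in S.$$
Indeed, a uniform $u$ fails for a given pair with probability at most $n^{-2}$, and there are fewer than $n^2/2$ pairs.

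Put $X_j=\operatorname{Re}(uV_j)$. The points $v_l$, $l\in S$, whose projections lie in a given interval of length $n^{-4}$ form a set of diameter at most $n^{-2}$. By (11), and since $r\ge(2n)^{-1/2}$ and $n^{1/3}\le q\le n$,
$$Q(X_1,n^{-4})\le C/q\le1/2.$$
Kesten's inequality gives $Q(X_1+\dots+X_N,n^{-4})\le C/(q\sqrt K)$. Together with (10), this proves (8). ∎

*Proof of Theorem 1(a).* Call a divisor $q$ of $n$ bad if $q<n^{1/3}$, or if $|\xi_t|\le n^{-5}$ for some $t$ of order $q$. Let $B$ be the set of elements of bad order. There are at most $q$ elements of order $q$, so (8) gives
$$n^{-1}\mathbb E[|B|\mathbf 1_G]\le n^{-1/3}+CK^{-1/2}\to0.$$
For $t$ of order at least $n^{1/3}$, (7) gives
$$\mathbb E\big[\log_-^2|\xi_t|\,\mathbf 1_G\mathbf 1\{t\notin B\}\big]\le C\int_0^{5\log n}v\,(e^{-v/2}+n^{-1/3})\,dv\le C.$$
Also $\mathbb E\log_+^2|\xi_t|\le\mathbb E|\xi_t|^2=1$.

Enumerate the quantities in (G) as $\Delta_1,\Delta_2,\dots$. By Lemma 6 and Markov's inequality, there are numbers $\varepsilon_n\to0$ such that, for each fixed $\Lambda$, the inequalities
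$$|B|\le\varepsilon_nn,\qquad \frac1n\sum_{t\notin B}\log^2|\xi_t|\le\Lambda,\qquad \sum_i2^{-i}\min(1,|\Delta_i|)\le\varepsilon_n\tag{12}$$
hold together with probability at least $1-C/\Lambda-o(1)$.

Suppose that $\mathbb P(\operatorname{dist}(\mu_{k,n},\nu_{k,n})>\varepsilon)>\varepsilon$ for infinitely many $n$. Take $\Lambda>2C/\varepsilon$. For every large such $n$, some outcome satisfies both (12) and $\operatorname{dist}(\mu_{k,n},\nu_{k,n})>\varepsilon$. This sequence of outcomes contradicts Lemma 5. ∎

## 4. Proof of Theorem 1(b)

It suffices to show that every subsequence has a further subsequence along which (Lin) holds. Let $\tau$ be uniform on $H$ and independent of the input. Since $\mathbb E|\xi_\tau|^2=1$, we may assume that $m/n\to\theta>0$ and that $\xi_\tau$ converges in law to some $W$ with $\mathbb E|W|^2\le1$. We show that $W$ is Gaussian, and deduce (Lin).

**Step 1: $\mathbb E\log|W|\ge-\gamma/2$.** Fix $\varepsilon>0$ and let $f(z)=\log_+(|z|/\varepsilon)$. This is a convex function of $\log|z|$, and $f(0)=0$. Jensen's inequality on each cycle gives
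$$\mathbb E\int f\,d\mu_{k,n}\le\frac mn\,\mathbb Ef(\xi_\tau)\to\theta\,\mathbb Ef(W),$$
where the limit uses the second moment bound. On the other hand, $\mathbb E\log R_d=-\gamma/2$ gives
$$\int f\,d\nu_{k,n}\ge\frac mn\Big(-\frac\gamma2-\log\varepsilon\Big).$$
Apply the hypothesis to the bounded Lipschitz function $\min(f,M)\le f$. Then let $M\to\infty$, using the uniform second moment bound on $\nu_{k,n}$. We obtain $\mathbb Ef(W)\ge-\gamma/2-\log\varepsilon$, that is,
$$\mathbb E\log\max(|W|,\varepsilon)\ge-\gamma/2.$$
Letting $\varepsilon\downarrow0$ proves the claim. In particular, $\log|W|$ is integrable.

**Step 2: the characteristic function of $W$.** Fix $u\in\mathbb C$. Let $\psi(y)=\cos y-1+y^2/2\ge0$, and put
$$P_t(u)=\sum_l\mathbb E\,\psi\big(x_l\operatorname{Re}(u\omega^{tl})\big),\qquad \Theta_t=\sum_l\mathbb E\sin\big(x_l\operatorname{Re}(u\omega^{tl})\big).$$
Note that $0\le P_t(u)\le|u|^2/2$. Each factor of the characteristic function of $\xi_t$ is within $|u|^2/(2n)$ of $1$. Therefore, if $2t\ne0$,
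$$\mathbb Ee^{i\operatorname{Re}(u\xi_t)}=\exp\big(-|u|^2/4+P_t(u)+i\Theta_t\big)+O_u(1/n).\tag{13}$$

We show that the phase $\Theta_t$ is small for most $t$. Put $b(\vartheta)=\operatorname{Re}(ue^{i\vartheta})$ and $g_l(\vartheta)=\mathbb E\sin(x_lb(\vartheta))$. Since $g_l(\vartheta+\pi)=-g_l(\vartheta)$, its zeroth Fourier coefficient vanishes. Using $\mathbb Ex_l=0$,
$$|g_l''|=\big|b''\,\mathbb E[x_l(\cos(x_lb)-1)]-(b')^2\,\mathbb E[x_l^2\sin(x_lb)]\big|\le2|u|^2/n.$$
Hence $|\hat g_l(j)|\le2|u|^2/(nj^2)$, and
$$\Theta_t=\sum_{j\ne0}\sum_l\hat g_l(j)\,\omega^{jlt}.$$
The map $l\mapsto jl$ on $\mathbb Z_n$ is at most $|j|$-to-one. The triangle inequality, Parseval's identity and Cauchy–Schwarz give
$$\Big(\frac1n\sum_t\Theta_t^2\Big)^{1/2}\le\sum_{j\ne0}\Big(|j|\sum_l|\hat g_l(j)|^2\Big)^{1/2}\le C|u|^2n^{-1/2}.$$
Since $\theta>0$, averaging (13) over $H$ shows that the characteristic function of $W$ is real and satisfies
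$$\mathbb Ee^{i\operatorname{Re}(uW)}=e^{-|u|^2/4}\lim\frac1m\sum_{t\in H}e^{P_t(u)}\ \ge\ e^{-|u|^2/4}=\mathbb Ee^{i\operatorname{Re}(uZ)}.\tag{14}$$

**Step 3: equality holds in (14).** Suppose the inequality is strict at some $u$. By continuity it is strict on an open set. Integrating against Gaussian densities in $u$ gives $\mathbb Ee^{-v|W|^2}>\mathbb Ee^{-v|Z|^2}$ for every $v>0$. The identity $\log y=\int_0^\infty(e^{-v}-e^{-vy})\,dv/v$, whose integrand has constant sign for each $y$, then yields
$$2\,\mathbb E\log|W|-2\,\mathbb E\log|Z|=\int_0^\infty\big(\mathbb Ee^{-v|Z|^2}-\mathbb Ee^{-v|W|^2}\big)\frac{dv}v<0.$$
This contradicts Step 1.

Equality in (14) implies that $m^{-1}\sum_{t\in H}P_t(u)\to0$ for every $u$. The function $\psi$ is even and increasing on $[0,\infty)$, so for every $t$,
$$P_t(1)+P_t(i)\ge\sum_l\mathbb E\,\psi(x_l/\sqrt2).$$
The right side therefore tends to zero. Since $\psi(y/\sqrt2)\ge c_\varepsilon y^2$ for $|y|>\varepsilon$, (Lin) follows. ∎

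## 5. Proof of Theorem 2

We show that, almost surely, (G) holds uniformly in $k$ and (I) holds. Condition (I) does not involve $k$. The theorem then follows by applying Lemma 5, for each such outcome, to a shift attaining the maximum.

**Step 1: concentration.** If $F$ is Lipschitz on $\mathbb C^d$ and $T\subset H$, Parseval's identity shows that
$$a\mapsto\frac1n\sum_{t\in T}F(\Xi_t^d)\quad\text{is }\ \frac{d\operatorname{Lip}F}{\sqrt n}\text{-Lipschitz on }\mathbb R^n.\tag{15}$$
This function is convex if $F$ is. Every $F\in C_c^\infty$ is a difference of two convex Lipschitz functions: add and subtract a large multiple of $\sqrt{1+|z|^2}$. So Talagrand's inequality applies when the entries are bounded. Meckes [11] uses this device for $k=1$.

For bounded i.i.d. entries and $F\in\mathcal F_d$, we obtain
$$\mathbb P\big(|\Delta(F,T)-\mathbb E\Delta(F,T)|>v\big)\le Ce^{-cnv^2}.$$
Take a union bound over the $n$ shifts and the three sets $T$. Lemma 6 and the Borel–Cantelli lemma then give (G) almost surely, uniformly in $k$.

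For general entries, truncate, center and rescale to obtain bounded $a_l'=\chi(a_l)$ with mean $0$, variance $1$ and $\mathbb E(a_0-a_0')^2\le\varepsilon^2$. By (15) and the strong law of large numbers, this changes $\Delta(F,T)$ by at most $d\operatorname{Lip}(F)(\varepsilon+o(1))$, uniformly in $k$ and $T$. Letting $\varepsilon\to0$ along a sequence proves the uniform version of (G).

**Step 2: no very small coefficients.** Let $B$ be the set of elements of order less than $n^{1/3}$, so that $|B|\le n^{2/3}$. We claim that almost surely, for all large $n$,
$$\min_{t\notin B}|\xi_t|>n^{-2}.\tag{16}$$
We use finite differences, in the spirit of Cook and Nguyen [8]. Let $t$ have order $q\ge n^{1/3}$, put $\zeta=e^{2\pi i/q}$, and define
$$\Psi(v)=\frac1q\sum_{j=0}^{q-1}\|\operatorname{Re}(v\zeta^j)\|^2\qquad(v\in\mathbb C),$$
where $\|\cdot\|$ is the distance to $\mathbb Z$. For $|v|\le1/2$ we have $\Psi(v)=|v|^2/2$. For every integer $h$, the triangle inequality gives $\Psi((\zeta^h-1)v)\le4\Psi(v)$.

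Suppose $1/2<|v|\le q^6$. Let $j\ge1$ be least with $|\zeta-1|^j|v|\le1/2$. For large $q$ we have $j\le7$. Put $v'=(\zeta-1)^{j-1}v$, so that $|v'|>1/2\ge|(\zeta-1)v'|$. The numbers $|\zeta^h-1|=2\sin(\pi h/q)$, $1\le h\le q/2$, increase to a value above $1$, with consecutive ratios at most $2$. Hence some $h$ satisfies $1/4<|(\zeta^h-1)v'|\le1/2$, and so $4^7\Psi(v)\ge1/32$. We have proved
$$\Psi(v)\ge c\min(|v|^2,1)\qquad(|v|\le q^6).$$

Choose $M$ with $\mathbb P(1/M\le|\tilde a_0|\le M)>0$. Use (5) and $1-\cos2\pi y\ge8\|y\|^2$. For large $n$ and $|u|\le n^2$, since $q^6\ge n^2$,
$$|\mathbb Ee^{i\operatorname{Re}(u\xi_t)}|\le\exp\Big(-4n\,\mathbb E\,\Psi\Big(\frac{\tilde a_0u}{2\pi\sqrt n}\Big)\Big)\le\exp\big(-c\min(|u|^2,n)\big).$$
Esseen's inequality in the plane gives $\mathbb P(|\xi_t|\le n^{-2})\le Cn^{-4}$. Summing over $t$ and $n$ proves (16).

**Step 3: few small coefficients.** Choose $M$ such that $\mathbb P(|a_0|\le M)\ge3/4$ and the conditional law of $a_0$ on this event is nondegenerate. The set $S=\{l<n:|a_l|\le M\}$ has size at least $n/2$ with probability at least $1-e^{-cn}$. Condition on such an $S$ and on the entries outside it. The remaining entries are i.i.d., bounded and nondegenerate.

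Fix $f\in C_c^\infty(\mathbb C)$ with $\mathbf 1_{|z|\le1}\le f\le\mathbf 1_{|z|\le2}$. For $n^{-1/5}\le\varepsilon\le1$, put
$$Y=\frac1n\sum_{t\in\mathbb Z_n}f(\xi_t/\varepsilon).$$
By (6), the conditional mean of $Y$ is at most $C\varepsilon$. By (15) with $d=k=1$, $Y$ is a difference of convex $C/(\varepsilon\sqrt n)$-Lipschitz functions. So it exceeds its conditional mean by $\varepsilon$ with probability at most $Ce^{-cn\varepsilon^4}\le Ce^{-cn^{1/5}}$.

By Borel–Cantelli, almost surely for all large $n$,
$$\#\{t:|\xi_t|\le2^{-j}\}\le C2^{-j}n\qquad\text{whenever }1\le2^j\le n^{1/5}.$$
Together with (16), this gives
$$\frac1n\sum_{t\notin B}\log_-^2|\xi_t|\le C\sum_{j\ge0}(j+1)^22^{-j}+Cn^{-1/5}\log^2n=O(1).$$
Finally, $n^{-1}\sum_t\log_+^2|\xi_t|\le n^{-1}\sum_la_l^2\to1$ almost surely. Thus (I) holds. ∎

## 6. Classification of the limits

By Theorem 1(a), it suffices to study $\nu_{k,n}$. Let $w_n(d,s)$ be the number of points of type $(d,s)$ divided by $n$. Put
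$$V(d,s)=\{t\in\mathbb Z_n:k^dt=st\},\qquad \alpha_n(d,s)=\frac{|V(d,s)|}n=\frac{\gcd(n,k^d-s)}n.$$
Each $V(d,s)$ is a subgroup of $H$, and $w_n\le\alpha_n$.

If $2t\ne0$ and $t$ has type $(e,\sigma)$, then division of $d$ by $e$ shows that
$$t\in V(d,s)\iff e\mid d\ \text{ and }\ s=\sigma^{d/e}.\tag{17}$$
Consequently,
$$\alpha_n(d,s)=\sum_{e\mid d}\ \sum_{\sigma:\,\sigma^{d/e}=s}w_n(e,\sigma)+O(1/n).\tag{18}$$
The only term with $e=d$ is $w_n(d,s)$. So all the $\alpha_n(d,s)$ converge if and only if all the $w_n(d,s)$ converge, and the two families of limits determine each other.

**Lemma 8.** Let $L$ be the multiplicative order of $k$ modulo $m$. Then $d(t)\le L$ for all $t\in H$, and $\alpha_n(d,s)\le2d/L$.

*Proof.* The first claim is clear. Put $v=\gcd(n,k^{2d}-1)$. Then $v\mid m$ and $\alpha_n(d,s)\le v/n$. All powers of $k^{2d}$ modulo $m$ lie among the $m/v$ residues congruent to $1$ modulo $v$. Hence $L\le2dm/v\le2dn/v$. ∎

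**Lemma 9.** The measures $\delta_0$, $\rho_\infty$ and $\rho_{d,s}$ ($d\ge1$, $s=\pm1$) are linearly independent.

*Proof.* Only $\delta_0$ charges the origin, and only $\rho_\infty$ charges the circle $|z|=e^{-\gamma/2}$. The $\rho_{d,+}$ are absolutely continuous, while the $\rho_{d,-}$ are singular. So it suffices to treat one sign at a time.

We have $\mathbb ER_d^{-v}=(\mathbb E|Z|^{-v/d})^d$, which is finite exactly when $v<2d$. Thus $\rho_{d,s}$ is not a finite linear combination of the $\rho_{e,s}$ with $e>d$. ∎

*Proof of Theorem 3(a).* Call a sequence $(k,n)$ regular if $m/n$ and all $\alpha_n(d,s)$ converge. Write $\theta,\alpha,w$ for the limits of $m/n,\alpha_n,w_n$. A regular sequence falls into one of two cases.

*Case A: $\alpha\equiv0$.* Then $w\equiv0$, and (4) gives
$$\nu_{k,n}\to(1-\theta)\delta_0+\theta\rho_\infty.$$

*Case B: $\alpha\not\equiv0$.* By Lemma 8, $L$ is bounded, so only finitely many types occur. Then
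$$\nu_{k,n}\to(1-\theta)\delta_0+\sum_{d,s}w(d,s)\rho_{d,s}.$$

So $\nu_{k,n}$ converges along regular sequences. By Lemma 9 and (18), the limit determines $\theta$ and $\alpha$. Every sequence has a regular subsequence. If $\nu_{k,n}$ converges, all regular subsequences have the same $\theta$ and $\alpha$, so the whole sequence is regular. ∎

*Proof of Theorem 3(b).* **Every limit is on the list.** In Case A this holds because $n/m$ is an integer.

In Case B, choose $(h,\sigma)$ with $\alpha(h,\sigma)>0$ and $h$ minimal. By minimality and (17), all but $o(n)$ elements of $V(h,\sigma)$ have type $(h,\sigma)$.

Suppose $\alpha(d,s)>0$. The subgroups $V(d,s)$ and $V(h,\sigma)$ have bounded index in $\mathbb Z_n$, hence so does their intersection. For large $n$, it therefore contains a point $t$ of type $(h,\sigma)$ with $2t\ne0$. By (17), $(d,s)=(hj,\sigma^j)$ for some $j$. Since only finitely many types occur, all but $o(n)$ points of $H$ have a type of this form.

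Put $b=\sigma k^h$. The periodic points of multiplication by $b$ are exactly the points of $H$. By (17), a point of type $(hj,\sigma^j)$ with $2t\ne0$ has least period $j$. Hence
$$\operatorname{dist}\big(\nu_{k,n},\lambda(n,k,h,\sigma)\big)\to0.$$

The integer $I=n/\gcd(n,b-1)=1/\alpha_n(h,\sigma)$ is bounded and divides $n$. Moreover,
$$b^jt\equiv t\pmod n\iff(1+b+\dots+b^{j-1})\,t\equiv0\pmod I.$$
So, for our fixed $(h,\sigma)$, the measure $\lambda(n,k,h,\sigma)$ depends only on $I$ and on $b$ modulo $I$. It takes only finitely many values along the sequence, and the limit is one of them.

**Every law on the list occurs.** The choice $k=0$ gives $\delta_0$. To obtain $\theta=1/M$, take $n=MP$ with $P\to\infty$ prime, and let $k$ be divisible by $M$ and a primitive root modulo $P$. Then $m=P$ and $L=P-1$, so Lemma 8 puts us in Case A.

Now fix $(M,\kappa,h,\sigma)$. Take distinct primes $P_1,P_2\equiv1\pmod{2h}$ tending to infinity.

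- If $\sigma=-1$, put $N=P_1$ and let $k$ have order $2h$ modulo $P_1$.
- If $\sigma=+1$, put $N=P_1P_2$, and let $k$ have order $h$ modulo $P_1$ and satisfy $k\equiv1\pmod{P_2}$.

In both cases, $k^d\equiv s\pmod N$ if and only if $(d,s)=(hj,\sigma^j)$ for some $j$. Put $n=MN$ and require also that $k\equiv\kappa\pmod M$.

Write $t=(x,y)\in\mathbb Z_M\times\mathbb Z_N$. For all but $o(n)$ points, $y$ is a unit. For these points, $k^dt=st$ holds if and only if $(d,s)=(hj,\sigma^j)$ and $(\sigma\kappa^h)^jx=x$ for some $j$. Thus $t$ has type $(hj,\sigma^j)$ if $x$ has least period $j$, and $t\notin H$ if $x$ is not periodic. Therefore $\nu_{k,n}\to\lambda(M,\kappa,h,\sigma)$. ∎

*Proof of Corollary 4.* In all three parts, $m=n$.

(a) If $L\to\infty$, Lemma 8 puts us in Case A with $\theta=1$. Otherwise some regular subsequence has bounded $L$. Its limit is a finite mixture of the $\rho_{d,s}$, which differs from $\rho_\infty$ by Lemma 9.

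(b) Here $L\le2g$. By Lemma 9, $\nu_{k,n}\to\rho_{g,s}$ if and only if $w_n(g,s)\to1$. Since $V(g,s)=\mathbb Z_n$, (17) shows that a point with $2t\ne0$ fails to have type $(g,s)$ exactly when it lies in $V(g/p,\sigma)$ for some prime $p\mid g$ and some sign $\sigma$ with $\sigma^p=s$.

(c) We have $k^2\equiv1\pmod n$. Apart from $O(1)$ exceptions, even $t$ have type $(1,\pm)$ and odd $t$ have type $(2,+)$. ∎
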